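\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
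\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Sharp estimates for multi-parameter potentials]{Sharp partial energy and level set estimates\\ for multi-parameter potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how badly the maximum principle can fail on a product of $n$ trees.
The one-parameter partial energy estimate holds for every $n$ with the loss of $n-1$ powers of a logarithm, which answers a question of Mozolyako and Volberg.
The capacity of the set where an equilibrium potential exceeds $\lambda$ decays like $\exp(-c\lambda^{1/(n-1)})$.
Both estimates are optimal, and both improve on the known bounds already for $n=2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Relation to previous work}
On a tree, as in classical potential theory, the potential of a measure is controlled everywhere by its values on the support of that measure.
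Arcozzi, Mozolyako, Perfekt, and Sarfatti \cite{AMPS} showed that this maximum principle fails, with any constant, on the product of two trees, which is the discrete model for the Dirichlet space on the bidisc.
Two quantitative substitutes for it have been studied since then.

The first one is a bound for the capacity of the set on which an equilibrium potential exceeds a large number $\lambda$.
The decay $\lambda^{-2}$ is trivial.
The decay $\lambda^{-3}$ for two trees is the main new estimate in \cite{AMPS}.
The results of Mozolyako, Psaromiligkos, Volberg, and Zorin-Kranich \cite{MPVZ} give $\lambda^{-4}$ for two trees and $\lambda^{-3}$ for three trees.

The second one concerns the part $\cE_{\delta}[\mu]$ of the energy $\cE[\mu]$ that comes from the region where the potential of $\mu$ is at most $\delta$.
On one tree it is bounded by $\delta$ times the total mass $\abs{\mu}$.
On a product of $n$ trees one asks for which $\theta$ the \emph{partial energy estimate}
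\begin{equation}
\label{eq:question}
\cE_{\delta}[\mu] \leq C (\delta\abs{\mu})^{\theta} \cE[\mu]^{1-\theta}
\end{equation}
holds with a constant independent of the trees and the measure.
For $n=2$ every $\theta<1$ is admissible.
More precisely, the one-parameter bound holds with the loss of a factor $\exp(c\sqrt{\log R})$ when $R=\cE[\mu]/(\delta\abs{\mu})\geq 2$, see \cite{MPVZ2} and the account in \cite{MV}.
For $n=3$ the exponent $\theta=1/2$ is obtained in \cite{MPVZ}.
Mozolyako and Volberg \cite{MV} proved that $\theta=1$ is not admissible for $n=2$, and they left open whether any positive exponent is admissible for $n=4$.

Both substitutes were first used to prove Carleson embedding theorems for two and three parameters \cite{AMPS,AMPVZ,MPVZ}.
The embedding theorem has recently been extended to all $n$ by Paparizos and Psaromiligkos \cite{PP}; we neither use nor reprove it.
Our aim is to find the optimal form of the two substitutes themselves, for every $n$.

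Our proof of the partial energy estimate parallels the mechanism behind the key lemma in Zorin-Kranich's work on multilinear sparse operators \cite[Lemmas 2.3 and 2.4]{ZK}, which in turn builds on \cite[Lemma 5.2]{Hyt}.
There, a power of a pointwise bound is spent on lowering the homogeneity of a sum from the critical value $1$ to some $\theta<1$.
The subcritical sum is then estimated by integrating a weak type inequality, at the cost of a factor $1/(1-\theta)$.
We use two analogous steps, with a form of the subcritical inequality (Lemma~\ref{lem:key}) in which both sides have the same structure, so that it can be applied to one variable after another.
Only $n-1$ of the variables have to leave the critical exponent, and this accounts for the exponents in our results.

That form of the inequality uses Lyons's description of tree kernels by percolation \cite{Lyo}.
For the level sets we borrow two more probabilistic devices: the exploration of a percolation cluster from left to right \cite{BPP}, and the iterated Doob inequality \cite{Cai}.
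The latter has been used to compare hitting probabilities of multi-parameter processes with capacities in \cite{KS,Kho}; see \cite{FS} for an earlier comparison of this kind.

We make no claim about the bilinear inequality conjectured in \cite[\textsection 4.4]{MPVZ}, in which a truncated potential of $\mu$ is integrated against an arbitrary measure and only the partial energy of $\mu$ appears on the right-hand side.
That inequality would give $\theta=2/(n+1)$ in \eqref{eq:question} and the decay $\lambda^{-2n/(n-1)}$ for level sets.
Nonlinear potentials are not considered here either.

\subsection{Potentials and partial energies}
A \emph{tree} is a finite partially ordered set with a largest element $o$, the root, in which the set of elements above any given element is linearly ordered.
The least common ancestor of $x$ and $y$ is denoted by $x\vee y$.
Throughout, $\bT=T_{1}\times\dots\times T_{n}$ is a product of trees with the product order, and
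\[
w(a)=\prod_{j=1}^{n} w_{j}(a_{j}),
\qquad
w_{j}\colon T_{j}\to(0,\infty),
\]
is a product weight.
The main example is $w\equiv 1$ on dyadic trees of large depth.
We write $S(a):=\{x : x\leq a\}$.
All measures are non-negative.
Unless stated otherwise, the constants $c,C>0$ and those implied by $\lesssim$ and $\sim$ depend only on $n$.

\begin{definition}
Let
\[
k_{j}(x_{j},y_{j}) := \sum_{a_{j}\geq x_{j}\vee y_{j}} w_{j}(a_{j}),
\qquad
K(x,y) := \prod_{j=1}^{n} k_{j}(x_{j},y_{j}).
\]
The \emph{potential} of a measure $\mu$ on $\bT$ is
\[
V^{\mu}(x) := \int K(x,y) \dif\mu(y) = \sum_{a\geq x} w(a)\mu(S(a)),
\]
and the \emph{mutual energy} of two measures is
\[
\cE[\mu,\rho] := \int V^{\mu}\dif\rho = \sum_{a\in\bT} w(a)\mu(S(a))\rho(S(a)).
\]
The \emph{energy} of $\mu$ is $\cE[\mu]:=\cE[\mu,\mu]$, and its \emph{partial energy} at level $\delta>0$ is
\[
\cE_{\delta}[\mu] := \sum_{a : V^{\mu}(a)\leq\delta} w(a)\mu(S(a))^{2}.
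\]
\end{definition}

Our first result settles the problem of admissible exponents in \eqref{eq:question}.
\begin{theorem}
\label{thm:partial}
Let $n\geq 1$, let $\mu\neq 0$ be a measure on $\bT$, and let $\delta>0$.
Then for every $0<\theta<1$ we have
\begin{equation}
\label{eq:partial-power}
\cE_{\delta}[\mu]
\leq
\frac{3^{n}}{(1-\theta)^{n-1}} (\delta\abs{\mu})^{\theta} \cE[\mu]^{1-\theta},
\end{equation}
and consequently
\begin{equation}
\label{eq:partial-log}
\cE_{\delta}[\mu]
\lesssim
\delta\abs{\mu} \log^{n-1}\Big( e+\frac{\cE[\mu]}{\delta\abs{\mu}} \Big).
\end{equation}
\end{theorem}
For $n=1$ this is the classical estimate, up to a constant.
For $n=2$ it replaces the factor $\exp(c\sqrt{\log R})$ from \cite{MPVZ2} by $\log R$.
For $n=3$ it extends the range $\theta\leq 1/2$ to $\theta<1$, and for $n\geq 4$ it answers the question from \cite{MV}.
The proof is in Section~\ref{sec:iteration}.

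\subsection{Capacities and level sets}
\begin{definition}
The \emph{capacity} of a set $E\subseteq\bT$ is
\begin{equation}
\label{eq:def:cap}
\capa E := \sup \big\{ \abs{\rho}^{2}/\cE[\rho] : \rho\neq 0 \text{ is concentrated on } E \big\},
\end{equation}
with $\capa\emptyset:=0$.
For a measure $\mu\neq 0$ we write
\[
[\mu] := \max_{x\in\supp\mu} V^{\mu}(x).
\]
\end{definition}
This is the dual form of the capacity used in \cite{AMPS,MV}.
The \emph{equilibrium measure} $\mu_{E}$ of a non-empty set $E$ is the maximizer of $2\abs{\rho}-\cE[\rho]$ among the measures concentrated on $E$.
The maximum equals $\capa E$ by homogeneity, and the first order conditions give
\begin{equation}
\label{eq:equilibrium}
\begin{gathered}
V^{\mu_{E}}\geq 1 \text{ on } E,
\qquad
V^{\mu_{E}}=1 \text{ on } \supp\mu_{E},\\
\abs{\mu_{E}}=\cE[\mu_{E}]=\capa E.
\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality for the mutual energy gives the trivial bound
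\begin{equation}
\label{eq:chebyshev}
\capa\{V^{\mu}\geq\lambda\} \leq \lambda^{-2}\cE[\mu].
\end{equation}
On one tree we have $V^{\mu}\leq[\mu]$ everywhere.
In several parameters this takes the following form.
\begin{theorem}
\label{thm:max}
Let $n\geq 2$ and let $\mu,\rho\neq 0$ be measures on $\bT$.
Then for every $2\leq p<\infty$ we have
\begin{equation}
\label{eq:mutual}
\cE[\mu,\rho]
\leq
2^{n+2} p^{n-1} \big([\mu]\abs{\rho}\big)^{1-2/p} \big(\cE[\mu]\cE[\rho]\big)^{1/p}.
\end{equation}
If $[\mu]\leq 1$, in particular if $\mu$ is an equilibrium measure, then
\begin{equation}
\label{eq:exp}
\capa\{V^{\mu}\geq\lambda\}
\lesssim
\exp\big(-c\lambda^{1/(n-1)}\big) \cE[\mu],
\qquad \lambda\geq 1.
\end{equation}
\end{theorem}
The estimate \eqref{eq:exp} replaces the power decay obtained for $n=2,3$ in \cite{AMPS,MPVZ}.
We prove \eqref{eq:mutual} in Section~\ref{sec:stopping} and \eqref{eq:exp} in Section~\ref{sec:level}.

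Exchanging the roles of the two measures gives information about small levels.
\begin{corollary}
\label{cor:weak}
Let $n\geq 2$, let $\mu\neq 0$ be a measure on $\bT$, and let $\delta>0$.
Then
\begin{equation}
\label{eq:weak}
\capa\{V^{\mu}\geq\delta\}
\lesssim
\frac{\abs{\mu}}{\delta} \log^{n-1}\Big( e+\frac{\cE[\mu]}{\delta\abs{\mu}} \Big).
\end{equation}
\end{corollary}
For $n=2$ an example in \cite{MV} shows that one logarithm can be lost here, and it is suggested there that the loss might be much larger.
By \eqref{eq:weak}, that example already has the extremal order.

One more logarithm appears if the bound on the potential is relaxed to a capacitary condition.
\begin{corollary}
\label{cor:JN}
Let $n\geq 2$ and suppose that $\sigma(E)\leq\capa E$ for all $E\subseteq\bT$.
Then
\begin{equation}
\label{eq:JN}
\capa\{V^{\sigma}\geq\lambda\}
\leq
\exp\big(-c\lambda^{1/n}\big) \abs{\sigma},
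\qquad \lambda\geq C.
\end{equation}
\end{corollary}
This inequality of John--Nirenberg type applies to every measure that satisfies the Carleson embedding $\cE[f\sigma]\leq\int f^{2}\dif\sigma$, as one sees by taking $f=\one_{E}$.
A version of Theorem~\ref{thm:max} for products of logarithmic and Riesz kernels is given in Section~\ref{sec:continuous}.

None of the exponents above can be improved.
\begin{proposition}
\label{prop:sharp}
Let $n\geq 2$ and let $L$ be a positive integer.
Let the $T_{j}$ be sufficiently deep dyadic trees and $w_{j}\equiv 1$.
\begin{enumerate}
\item There are $\rho$ and $\delta$ with $\log(e+\cE[\rho]/(\delta\abs{\rho}))\sim L$ such that
\[
\cE_{\delta}[\rho] \gtrsim L^{n-1}\delta\abs{\rho}
\quad\text{and}\quad
\capa\{V^{\rho}\geq\delta\} \gtrsim L^{n-1}\abs{\rho}/\delta.
\]
\item There are an equilibrium measure $\mu$ and $\lambda\sim L^{n-1}$ such that
\[
\capa\{V^{\mu}\geq\lambda\}\geq e^{-CL}\cE[\mu].
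\]
\item There are a measure $\sigma\neq 0$ as in Corollary~\ref{cor:JN} and $\lambda\sim L^{n}$ such that
\[
\capa\{V^{\sigma}\geq\lambda\}\geq e^{-CL}\abs{\sigma}.
\]
\end{enumerate}
\end{proposition}
The examples are constructed in Section~\ref{sec:examples}.

\section{Deduction of energy estimates}
\subsection{Preliminaries}
Multiplying one of the weights $w_{j}$ by a constant multiplies potentials and energies by that constant.
The inequalities \eqref{eq:partial-power} and \eqref{eq:mutual} are unchanged by this operation, provided that $\delta$ is rescaled as well.
In this section we therefore assume
\[
w_{j}(o)=1,
\qquad j=1,\dots,n.
\]

Consider first a single tree $T$ with weight $w$ and kernel $k$, and put $h(x):=k(x,x)$.
Then $h(o)=1$ and $k(x,y)=h(x\vee y)$.
Following \cite{Lyo}, let $\epsilon_{a}$, $a\in T\setminus\{o\}$, be independent $\{0,1\}$-valued random variables with
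\[
\P(\epsilon_{a}=1) = h(\hat a)/h(a),
\]
where $\hat a$ is the parent of $a$.
Define
\[
\ell(x) := h(x) \prod_{x\leq a<o} \epsilon_{a},
\]
and call $x$ \emph{alive} if $\ell(x)\neq 0$.
Note that $\ell(o)=1$.

\begin{lemma}
\label{lem:moments}
For all $x,y,z\in T$ we have $\E\ell(x)=1$, $\E[\ell(x)\ell(y)]=k(x,y)$, and
\[
\E[\ell(x)\ell(y)\ell(z)] = k(x,y)\max\big(k(x,z),k(y,z)\big).
\]
\end{lemma}
\begin{proof}
Conditioning on $x$ and $y$ being alive fixes $\epsilon_{a}=1$ for all $a$ above $x$ or above $y$, and leaves the other variables unaffected.
Let $u$ be the lower of the two ancestors $x\vee z$ and $y\vee z$ of $z$.
The conditional probability that $z$ is alive is
\[
\prod_{z\leq a<u} \frac{h(\hat a)}{h(a)} = \frac{h(u)}{h(z)}.
\]
Since $h(u)=\max(k(x,z),k(y,z))$, it follows that
\[
\E[\ell(x)\ell(y)\ell(z)] = \E[\ell(x)\ell(y)] \max\big(k(x,z),k(y,z)\big).
\]
Taking $x=y=o$ gives the first moments, taking $y=o$ then gives the second moments, and the general case gives the third moments.
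\end{proof}

On the product $\bT$ we perform this construction independently on each factor.
We obtain random functions $\ell_{j}$ on finite probability spaces $\Omega_{j}$, and on $\Omega_{1}\times\dots\times\Omega_{n}$ we put
\[
\ell(x) := \prod_{j=1}^{n}\ell_{j}(x_{j}),
\qquad
Z_{\mu} := \int \ell(x)\dif\mu(x).
\]
By Lemma~\ref{lem:moments} and independence,
\begin{equation}
\label{eq:dictionary}
\E Z_{\mu}=\abs{\mu},
\qquad
\E[\ell(x)Z_{\mu}]=V^{\mu}(x),
\qquad
\E[Z_{\mu}Z_{\rho}]=\cE[\mu,\rho].
\end{equation}
In particular, H\"older's inequality gives
\begin{equation}
\label{eq:interpolation}
\E Z_{\mu}^{q} \leq \abs{\mu}^{2-q}\cE[\mu]^{q-1},
\qquad 1\leq q\leq 2.
\end{equation}

\subsection{Key lemma}
The next statement concerns a single tree.
It involves two unrelated measures because the iteration produces two different slices of $\mu$.
The passage from \eqref{eq:critical} to \eqref{eq:subcritical} is the counterpart of \cite[Lemma 2.3]{ZK}.
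\begin{lemma}
\label{lem:key}
Let $\nu,\eta$ be measures on a tree $T$ with $w(o)=1$.
Then for every $t>0$ we have
\begin{equation}
\label{eq:critical}
\sum_{a : V^{\eta}(a)\leq t} w(a)\nu(S(a))^{2}
\leq
3\, \E\Big[ Z_{\nu}^{2} \frac{t}{t+Z_{\eta}} \Big].
\end{equation}
Moreover, for all $\delta>0$ and $0<\theta<1$ we have
\begin{equation}
\label{eq:subcritical}
\sum_{a\in T} w(a) \frac{\nu(S(a))^{2}}{(\delta+V^{\eta}(a))^{\theta}}
\leq
\frac{3}{1-\theta}\, \E \frac{Z_{\nu}^{2}}{(\delta+Z_{\eta})^{\theta}}.
\end{equation}
\end{lemma}
\begin{proof}
The set $D:=\{V^{\eta}\leq t\}$ contains all ancestors of each of its elements.
Denote the left-hand side of \eqref{eq:critical} by $X$.
We may assume $X>0$, so that $o\in D$.
For $x\in T$ let $\pi(x)$ be the smallest element of $D$ with $\pi(x)\geq x$, and let $\nu'$ be the image of $\nu$ under $\pi$.
If $a\in D$, then $\pi(x)\leq a$ is equivalent to $x\leq a$.
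If $a\notin D$, then $S(a)$ does not meet $D$.
Hence $\nu'(S(a))=\one_{D}(a)\nu(S(a))$, and \eqref{eq:dictionary} gives
\[
X = \E[Z_{\nu}Z_{\nu'}] = \E Z_{\nu'}^{2}.
\]
The measure $\nu'$ is concentrated on $D$, so by Lemma~\ref{lem:moments}
\[
\E[Z_{\nu'}^{2}Z_{\eta}]
\leq
\iint k(x,y) \big(V^{\eta}(x)+V^{\eta}(y)\big) \dif\nu'(x)\dif\nu'(y)
\leq
2tX.
\]
By the Cauchy--Schwarz inequality,
\[
X^{2}
\leq
\E\Big[\frac{Z_{\nu}^{2}}{t+Z_{\eta}}\Big]\, \E\big[Z_{\nu'}^{2}(t+Z_{\eta})\big]
\leq
3tX\, \E\Big[\frac{Z_{\nu}^{2}}{t+Z_{\eta}}\Big].
\]
This proves \eqref{eq:critical}.

Adding to $\eta$ the mass $\delta$ at the root increases both $V^{\eta}$ and $Z_{\eta}$ by $\delta$.
We apply \eqref{eq:critical} with this modified measure and integrate over $t\in(0,\infty)$ against $\theta t^{-\theta-1}\dif t$.
For $v>0$ we have
\[
\int_{v}^{\infty} \theta t^{-\theta-1}\dif t = v^{-\theta}
\]
and
\[
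\int_{0}^{\infty} \frac{t}{t+v}\, \theta t^{-\theta-1}\dif t
\leq
\frac{\theta}{v}\int_{0}^{v} t^{-\theta}\dif t + \int_{v}^{\infty}\theta t^{-\theta-1}\dif t
=
\frac{v^{-\theta}}{1-\theta}.
\]
Using the first formula on the left and the second one on the right we obtain \eqref{eq:subcritical}.
\end{proof}

\subsection{Iteration}
\label{sec:iteration}
We now replace the sums over the trees $T_{j}$ by expectations, one at a time.
\begin{proof}[Proof of Theorem~\ref{thm:partial}]
For $0\leq j\leq n$ define the following random functions of $(a_{j+1},\dots,a_{n})$:
\begin{align*}
N_{j} &:= \int \prod_{i\leq j}\ell_{i}(x_{i}) \prod_{i>j}\one_{x_{i}\leq a_{i}} \dif\mu(x),\\
U_{j} &:= \int \prod_{i\leq j}\ell_{i}(x_{i}) \prod_{i>j}k_{i}(x_{i},a_{i}) \dif\mu(x).
\end{align*}
Thus $N_{0}=\mu(S(a))$, $U_{0}=V^{\mu}(a)$, and $N_{n}=U_{n}=Z_{\mu}$.
Put
\[
\Phi_{j} := \E \sum_{a_{j+1},\dots,a_{n}} \frac{N_{j}^{2}}{(\delta+U_{j})^{\theta}} \prod_{i>j}w_{i}(a_{i}).
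\]

Let $1\leq j\leq n$, and fix $\ell_{1},\dots,\ell_{j-1}$ and $a_{j+1},\dots,a_{n}$.
Let $\nu$ and $\eta$ be the projections to $T_{j}$ of the measures
\[
\prod_{i<j}\ell_{i}(x_{i}) \prod_{i>j}\one_{x_{i}\leq a_{i}} \dif\mu(x)
\quad\text{and}\quad
\prod_{i<j}\ell_{i}(x_{i}) \prod_{i>j}k_{i}(x_{i},a_{i}) \dif\mu(x),
\]
respectively.
They depend neither on $a_{j}$ nor on $\ell_{j}$.
In the notation of the single tree $T_{j}$ we have
\[
N_{j-1}=\nu(S(a_{j})),
\quad
U_{j-1}=V^{\eta}(a_{j}),
\quad
N_{j}=Z_{\nu},
\quad
U_{j}=Z_{\eta}.
\]
We apply \eqref{eq:subcritical}, sum over $a_{j+1},\dots,a_{n}$ with the weights $w_{i}(a_{i})$, and take the expectation in $\ell_{1},\dots,\ell_{j-1}$.
This gives
\begin{equation}
\label{eq:step}
\Phi_{j-1} \leq \frac{3}{1-\theta}\Phi_{j}.
\end{equation}
For $j=1$ we use instead \eqref{eq:critical} with $t=\delta$.
The ratio $\delta/(\delta+U_{1})$ is at most $1$, so we may lower its exponent from $1$ to $\theta$:
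\[
\cE_{\delta}[\mu]
\leq
3\, \E \sum_{a_{2},\dots,a_{n}} N_{1}^{2} \frac{\delta}{\delta+U_{1}} \prod_{i>1}w_{i}(a_{i})
\leq
3\delta^{\theta}\Phi_{1}.
\]
By \eqref{eq:step} with $j=2,\dots,n$ and by \eqref{eq:interpolation} we have
\[
\Phi_{1}
\leq
\Big(\frac{3}{1-\theta}\Big)^{n-1} \E Z_{\mu}^{2-\theta}
\leq
\Big(\frac{3}{1-\theta}\Big)^{n-1} \abs{\mu}^{\theta}\cE[\mu]^{1-\theta}.
\]
This proves \eqref{eq:partial-power}.
For \eqref{eq:partial-log}, put $R:=\cE[\mu]/(\delta\abs{\mu})$ and choose $1-\theta=1/(2\log(e+R))$, so that $R^{1-\theta}\leq e^{1/2}$.
\end{proof}
Using \eqref{eq:step} also for $j=1$ and letting $\delta\to 0$ gives the inequality of Kolmogorov type
\[
\sum_{a\in\bT} w(a)\mu(S(a))^{2} V^{\mu}(a)^{-\theta}
\leq
\Big(\frac{3}{1-\theta}\Big)^{n} \abs{\mu}^{\theta}\cE[\mu]^{1-\theta}.
\]

\subsection{Stopping times}
\label{sec:stopping}
The proof of \eqref{eq:mutual} divides the variables in the same way.
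In one variable we use a stopping time, at no cost.
In each of the others we move from the critical exponent $1$ to $p'=p/(p-1)$, at the cost of a factor $p$.

Call a linear order $\preceq$ on a tree $T$ \emph{admissible} if every set $S(a)$ is an interval with respect to it.
The order in which a depth-first search first visits the vertices is admissible, and so is its reverse.
Given an admissible order and $x\in T$, let $\cF_{x}$ be the $\sigma$-algebra generated by those $\epsilon_{a}$ for which $S(a)$ contains some $y\preceq x$.
Then $(\cF_{x})_{x\in T}$ is a filtration with respect to $\preceq$, and $\ell(y)$ is $\cF_{x}$-measurable whenever $y\preceq x$.
The following is a version of the Markov property used in \cite{BPP}.

\begin{lemma}
\label{lem:markov}
If $x\preceq z$, then $\E[\ell(z)\mid\cF_{x}]=\ell(x\vee z)$.
In particular, this conditional expectation equals $k(x,z)$ on the event that $x$ is alive.
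\end{lemma}
\begin{proof}
Let $a\geq z$.
Since $S(a)$ is an interval containing $z$, it contains some $y\preceq x$ if and only if it contains $x$, that is, if and only if $a\geq x\vee z$.
Hence the factors $\epsilon_{a}$ of $\ell(z)$ with $a\geq x\vee z$ are $\cF_{x}$-measurable.
The remaining factors are independent of $\cF_{x}$, and their product has mean $h(x\vee z)/h(z)$.
This gives the first claim.
If $x$ is alive, then so is $x\vee z$, which gives the second.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mutual}]
Given an admissible order on each $T_{j}$, put
\[
V_{+}^{\rho}(x) := \int K(x,z) \prod_{j=1}^{n}\one_{x_{j}\preceq z_{j}} \dif\rho(z).
\]
The potential $V^{\rho}$ is bounded by the sum of the $2^{n}$ functions of this form that are obtained by reversing some of the orders.
It therefore suffices to fix the orders and to show that
\begin{equation}
\label{eq:one-order}
\int V_{+}^{\rho}\dif\mu
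\leq
4p^{n-1} \big([\mu]\abs{\rho}\big)^{1-2/p} \big(\cE[\mu]\cE[\rho]\big)^{1/p}.
\end{equation}

For $s\in T_{j}$ let $E^{j}_{s}$ be the conditional expectation with respect to $\cF_{s}$, acting only on the variable in $\Omega_{j}$, and let $M_{j}F:=\max_{s\in T_{j}}E^{j}_{s}F$.
The operators $E^{j}_{s}$ are positive and commute for different $j$.
Put
\[
H := M_{1}\dotsm M_{n-1}Z_{\rho}.
\]
By Lemma~\ref{lem:markov}, applied in each variable, on the event $\{\ell(x)\neq 0\}$ we have
\begin{equation}
\label{eq:domination}
V_{+}^{\rho}(x)
\leq
E^{n}_{x_{n}} E^{1}_{x_{1}}\dotsm E^{n-1}_{x_{n-1}} Z_{\rho}
\leq
E^{n}_{x_{n}}H.
\end{equation}
By Doob's inequality and Fubini's theorem, each $M_{j}$ has norm at most $p$ on $L^{p'}$.
Together with \eqref{eq:interpolation} this gives
\begin{equation}
\label{eq:H}
\norm{H}_{p'}
\leq
p^{n-1}\norm{Z_{\rho}}_{p'}
\leq
p^{n-1}\abs{\rho}^{1-2/p}\cE[\rho]^{1/p}.
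\end{equation}

In the last variable we consider the increasing process
\[
A(s) := \int \one_{y_{n}\preceq s}\,\ell(y)\dif\mu(y),
\qquad s\in T_{n},
\]
and stop it when it exceeds $2[\mu]$.
That is, we put
\[
\tilde\ell(x) := \ell(x)\one_{A(x_{n})\leq 2[\mu]},
\qquad
Y := \int\tilde\ell(x)\dif\mu(x).
\]
Let $x\in\supp\mu$.
Since $A\leq Z_{\mu}$, Markov's inequality and \eqref{eq:dictionary} give
\[
\E\tilde\ell(x)
\geq
1-\frac{\E[\ell(x)Z_{\mu}]}{2[\mu]}
=
1-\frac{V^{\mu}(x)}{2[\mu]}
\geq
\frac12.
\]
As a function of the variable in $\Omega_{n}$, the random variable $\tilde\ell(x)$ is $\cF_{x_{n}}$-measurable.
Hence \eqref{eq:domination} implies
\[
\tfrac12 V_{+}^{\rho}(x)
\leq
\E\big[\tilde\ell(x)\,E^{n}_{x_{n}}H\big]
=
\E\big[\tilde\ell(x)H\big].
\]
Integrating with respect to $\mu$ we obtain
\[
\int V_{+}^{\rho}\dif\mu \leq 2\,\E[YH] \leq 2\norm{Y}_{p}\norm{H}_{p'}.
\]
The random variable $Y$ equals $A(s)$ for the last $s$ with $A(s)\leq 2[\mu]$, and it vanishes if there is no such $s$.
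Thus $Y\leq\min(2[\mu],Z_{\mu})$, and
\[
\E Y^{p} \leq (2[\mu])^{p-2}\,\E Z_{\mu}^{2} = (2[\mu])^{p-2}\cE[\mu].
\]
Combining this with \eqref{eq:H} we obtain \eqref{eq:one-order}.
\end{proof}

\section{Applications}
\subsection{Level sets}
\label{sec:level}
\begin{proof}[Proof of \eqref{eq:exp}]
Write $B:=2^{n+2}$.
If $\rho\neq 0$ is concentrated on $\{V^{\mu}\geq\lambda\}$, then $\lambda\abs{\rho}\leq\cE[\mu,\rho]$, and \eqref{eq:mutual} gives
\[
\frac{\abs{\rho}^{2}}{\cE[\rho]}
\leq
\Big(\frac{Bp^{n-1}}{\lambda}\Big)^{p}\cE[\mu],
\qquad p\geq 2.
\]
By \eqref{eq:def:cap} the right-hand side bounds $\capa\{V^{\mu}\geq\lambda\}$.
If $\lambda\geq 2^{n-1}eB$, we choose $p=(\lambda/(eB))^{1/(n-1)}$ and obtain the bound $e^{-p}\cE[\mu]$.
For $1\leq\lambda<2^{n-1}eB$ we choose $p=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
We may assume that $E:=\{V^{\mu}\geq\delta\}$ is non-empty.
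Put $R:=\cE[\mu]/(\delta\abs{\mu})$.
We apply \eqref{eq:mutual} to the pair $(\mu_{E},\mu)$ and then use \eqref{eq:equilibrium} and \eqref{eq:chebyshev}:
\[
\delta\capa E
\leq
\cE[\mu_{E},\mu]
\lesssim
p^{n-1}\abs{\mu}^{1-2/p}\big(\cE[\mu]\capa E\big)^{1/p}
\leq
p^{n-1}\abs{\mu}R^{2/p}.
\]
The claim follows with $p=2\log(e+R)$.
\end{proof}

\subsection{Carleson measures}
\begin{proof}[Proof of Corollary~\ref{cor:JN}]
We may assume that $\{V^{\sigma}\geq\lambda\}$ is non-empty.
Let $\rho$ be its equilibrium measure and $m:=\abs{\rho}=\cE[\rho]$ its capacity.
By the hypothesis on $\sigma$,
\[
\lambda m
\leq
\int V^{\rho}\dif\sigma
\leq
\int_{0}^{\infty} \min\big(\abs{\sigma},\capa\{V^{\rho}\geq t\}\big) \dif t.
\]
Put $t_{0}:=m/(m+\abs{\sigma})$.
The range $t<t_{0}$ contributes at most $m$, and so does the range $t>1$ by \eqref{eq:chebyshev}.
In the remaining range we use Corollary~\ref{cor:weak}.
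After division by $m$ we obtain
\[
\lambda
\lesssim
1+\int_{t_{0}}^{1}\log^{n-1}(e+1/t)\frac{\dif t}{t}
\lesssim
\log^{n}(e+\abs{\sigma}/m).
\]
For sufficiently large $\lambda$ this implies \eqref{eq:JN}.
\end{proof}

\subsection{Logarithmic and Riesz kernels}
\label{sec:continuous}
Let $X=X_{1}\times\dots\times X_{n}$, where $X_{j}=(\R/\Z)^{d_{j}}$ carries the $\ell^{\infty}$ distance.
For $0\leq r\leq 1/2$ put $g_{0}(r):=\log(1/r)$ and $g_{\gamma}(r):=r^{-\gamma}$, $\gamma>0$.
Given exponents $0\leq\gamma_{j}<d_{j}$, define potentials and energies of finite Borel measures on $X$ by means of the kernel
\[
G(x,y) := \prod_{j=1}^{n} g_{\gamma_{j}}(\dist(x_{j},y_{j})),
\]
and define capacity by \eqref{eq:def:cap}.
The case $d_{j}=1$, $\gamma_{j}=0$ is the capacity associated with the Dirichlet space on the polydisc.
In this section the constants may also depend on $d_{j}$ and $\gamma_{j}$.
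\begin{corollary}
Let $n\geq 2$ and let $\mu$ be a finite Borel measure on $X$ such that $V^{\mu}\leq 1$ holds $\mu$-almost everywhere.
Then \eqref{eq:exp} holds for the kernel $G$.
\end{corollary}
\begin{proof}
On $X_{j}$ consider the $2^{d_{j}}$ translates of the standard dyadic grid by the vectors $u\in\{0,1/3\}^{d_{j}}$.
Let $k_{j}^{u}(x,y)$ be the sum of $2^{\gamma_{j}m}$ over all generations $m\geq 0$ in which $x$ and $y$ lie in the same cube of the grid with shift $u$.
Such points satisfy $\dist(x,y)\leq 2^{-m}$.
Conversely, suppose that $\dist(x,y)\leq 2^{-m-2}$.
In each coordinate, the endpoints of generation $m$ in the two grids are at least $2^{-m}/3$ apart, so $x$ and $y$ lie in a common cube of generation $m$ for some $u$.
Since $k_{j}^{u}\geq 1$ and
\[
g_{\gamma}(r)\sim\sum_{m\geq 0}2^{\gamma m}\one_{r\leq 2^{-m}},
\]
the kernel $G$ is comparable to the sum of the finitely many kernels $\prod_{j}k_{j}^{u_{j}}$.

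Fix one of these products and keep only the generations $m\leq N$.
The result is the kernel of a product of finite trees with a product weight.
Let $\rho$ be a measure of finite energy on $X$, and let $\mu_{N},\rho_{N}$ be the images of $\mu,\rho$ under the map that sends a point to the product of cubes of generation $N$ containing it.
The truncated kernel is $\lesssim G$.
Hence $\cE[\mu_{N}]\lesssim\cE[\mu]$ and $\cE[\rho_{N}]\lesssim\cE[\rho]$.
Also $[\mu_{N}]\lesssim 1$, because every product of cubes with positive $\mu$-measure contains a point at which $V^{\mu}\leq 1$.
We apply \eqref{eq:mutual}, let $N\to\infty$ by monotone convergence, and sum over the shifts.
This gives
\[
\cE[\mu,\rho] \lesssim p^{n-1}\abs{\rho}^{1-2/p}\big(\cE[\mu]\cE[\rho]\big)^{1/p},
\qquad p\geq 2,
\]
with a constant independent of $p$.
The proof of \eqref{eq:exp} in Section~\ref{sec:level} now applies with a different value of $B$.
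\end{proof}

\section{Extremal examples}
\label{sec:examples}
The examples are $n$-parameter versions of the configurations along a hyperbola that are used for $n=2$ in \cite{MV}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix an integer $b=b(n)\geq 2$ so large that
\begin{equation}
\label{eq:b}
\sum_{v\in\Z^{n}\setminus\{0\}} b^{-\abs{v}/2} \leq \frac12,
\qquad
\abs{v}:=\sum_{j}\abs{v_{j}},
\end{equation}
and put $N:=b^{L}$.
In each tree choose a descending path with $N$ vertices that starts at the root, and label these vertices $1,\dots,N$.
On this path $k_{j}(s,t)=\min(s,t)$.
Let
\[
z:=(N,\dots,N),
\qquad
x(s):=(b^{s_{1}},\dots,b^{s_{n}}),
\quad s\in\{0,\dots,L\}^{n}.
\]
Then $\capa\{z\}=N^{-n}$, and
\begin{equation}
\label{eq:kernel-values}
K(z,x(s))=b^{\abs{s}},
\qquad
K(x(s),x(s'))=b^{(\abs{s}+\abs{s'}-\abs{s-s'})/2}.
\end{equation}
Since $K\geq 1$, every set has capacity at most $1$.

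We begin with (2).
Let $\mu$ be the equilibrium measure of the set
\[
E:=\{x(s) : \abs{s}=L\},
\]
which has $\sim L^{n-1}$ elements.
We have $K(x,x)=N$ on $E$ and $V^{\mu}=1$ on $\supp\mu$, so every atom of $\mu$ has mass at most $1/N$.
By \eqref{eq:b} and \eqref{eq:kernel-values} it follows that
\[
1 \leq V^{\mu}(x) \leq N\mu(\{x\})+\tfrac12,
\qquad x\in E.
\]
Hence every point of $E$ has mass at least $1/(2N)$, and
\begin{equation}
\label{eq:capE}
\capa E=\abs{\mu}\sim L^{n-1}/N.
\end{equation}
With $\lambda:=V^{\mu}(z)=N\abs{\mu}\sim L^{n-1}$ we obtain
\[
\capa\{V^{\mu}\geq\lambda\} \geq \capa\{z\} = b^{-nL} \geq b^{-nL}\cE[\mu].
\]

For (1), let $\rho$ be the unit point mass at $z$ and let $\delta:=N$.
Then $\cE[\rho]/(\delta\abs{\rho})=N^{n-1}$.
Since $V^{\rho}=\delta$ on $E$, the capacity bound follows from \eqref{eq:capE}.
The partial energy is
\[
\cE_{\delta}[\rho] = \#\big\{a\in\{1,\dots,N\}^{n} : a_{1}\dotsm a_{n}\leq N\big\}.
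\]
The set on the right contains the integer points of the disjoint blocks $\prod_{j}(b^{s_{j}-1},b^{s_{j}}]$ with $\abs{s}=L$, and each block has at least $2^{-n}N$ such points.
Thus $\cE_{\delta}[\rho]\gtrsim L^{n-1}N$.

For (3), let $\sigma$ have mass $\frac23 b^{-\abs{s}}$ at $x(s)$ for every $s\in\{0,\dots,L\}^{n}$.
Let $F\subseteq\bT$.
By \eqref{eq:kernel-values}, the inequality between the geometric and the arithmetic mean, and \eqref{eq:b},
\[
\cE[\one_{F}\sigma]
\leq
\frac49 \sum_{s,s' : x(s),x(s')\in F} \frac{b^{-\abs{s}}+b^{-\abs{s'}}}{2}\, b^{-\abs{s-s'}/2}
\leq
\sigma(F).
\]
In view of \eqref{eq:def:cap} this gives $\sigma(F)\leq\capa F$, and in particular $\abs{\sigma}\leq 1$.
With $\lambda:=V^{\sigma}(z)=\frac23(L+1)^{n}$ we obtain
\[
\capa\{V^{\sigma}\geq\lambda\} \geq b^{-nL} \geq b^{-nL}\abs{\sigma}.
\qedhere
\]
\end{proof}

\end{document}
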